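\documentclass[12pt,letterpaper]{article}
\usepackage[margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\MAT}{\mathrm{MAT}}
\newcommand{\CS}{\mathrm{CS}}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\K}{\mathbb K}
\newcommand{\eps}{\varepsilon}

\title{On Erasing Rules in Matrix Grammars, Short Derivations, and Silent Steps of Counter Systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Matrix grammars are context-free grammars whose rules are applied in prescribed groups. Two old questions about them ask whether erasing rules can be eliminated, and whether the languages generated with erasing rules are at least context-sensitive. We show that erasing rules cannot be eliminated, even if the new grammar may use appearance checking. The same proof settles this question for forbidding random context grammars.

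The second question has a positive answer. In every matrix grammar, each generated word has a derivation of quadratic length. Hence all matrix languages are context-sensitive and belong to NP.

Both proofs exchange parts of a derivation that have equal sums, which resembles an argument that Klein, Polak and Rohwedder used for scheduling with due dates. For the second result we develop a method for deleting silent steps from a run of a vector addition system while keeping all visible steps in their order.
\end{abstract}

\section{Introduction}
A \emph{matrix grammar} consists of a set $N$ of nonterminals, a terminal alphabet, a start symbol, and finitely many \emph{matrices}. A matrix is a sequence $(A_1\to w_1,\dots,A_r\to w_r)$ of context-free rules. It is applied by applying all its rules in this order, each to an arbitrary occurrence of its left-hand side. A rule is \emph{erasing} if its right-hand side is the empty word $\lambda$. We write $\MAT^\lambda$ for the class of languages generated by matrix grammars, $\MAT$ for those generated without erasing rules, and $\CS$ for the context-sensitive languages. Languages are compared up to the empty word.

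The model is due to \'Abrah\'am~\cite{Abr}. It is a central model of regulated rewriting, since programmed and regularly controlled grammars define the same two classes~\cite{DP}. Clearly $\MAT\subseteq\MAT^\lambda$ and $\MAT\subseteq\CS$. Whether $\MAT=\MAT^\lambda$ and whether $\MAT^\lambda\subseteq\CS$ are long-standing open problems, see~\cite{DP,Zet11}.

The situation is understood for grammars with \emph{appearance checking}, where designated rules are skipped if their left-hand side is absent. These generate all recursively enumerable languages with erasing rules, and a proper subclass of $\CS$ without them~\cite{Ros,DP}. Without appearance checking there is no such gap to exploit: membership is decidable through Petri net reachability, and all unary languages in $\MAT^\lambda$ are regular~\cite{HJ}. The closest earlier results point towards equality. Zetzsche eliminated erasing rules from permitting random context grammars~\cite{Zet10} and from Petri net controlled grammars, and he showed that linear erasing maps Petri net languages into $\MAT$~\cite{Zet11}.

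\paragraph*{Erasing rules add power.}
Our lower bound holds for a wider class of grammars. A \emph{count-controlled} grammar is a context-free grammar with a finite control that has initial and final states. A step changes the state and applies at most one rule, to an arbitrary occurrence. Which steps are permitted depends only on the state and on the number of occurrences of each nonterminal. This covers matrix and programmed grammars with appearance checking. It also covers \emph{forbidding} random context grammars, in which each rule lists nonterminals that must be absent when it is applied.

\begin{theorem}\label{th:sep}
Some language in $\MAT^\lambda$ has no count-controlled grammar without erasing rules. In particular, $\MAT\ne\MAT^\lambda$. Likewise, some language generated by a forbidding grammar has no such grammar.
\end{theorem}

The language uses repeated doubling to compute a number from its binary digits. This device goes back to~\cite{HP}, and in~\cite{Gre,Jan} it is combined with counting markings to show that silent transitions add power to Petri nets. It is not enough here, because a grammar can store a large counter in a part of the word that it generates ahead of time. We prevent this by making the long part of the word consist of many copies of one random string.

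\paragraph*{Short derivations.}
Our second result limits how much erasing can help.

\begin{theorem}\label{th:short}
For every matrix grammar there is a constant $C$ such that every generated word $w$ has a derivation with at most $C(1+|w|)^2$ steps.
\end{theorem}
\begin{corollary}\label{cor:cs}
We have $\MAT\subsetneq\MAT^\lambda\subsetneq\CS$ and $\MAT^\lambda\subseteq\mathrm{NP}$.
\end{corollary}

The constant comes from a compactness argument, and we obtain no bound on it in terms of the grammar.

\paragraph*{Exchanges under prefix constraints.}
A \emph{vector addition system with states} (VASS) is a finite directed graph whose edges carry vectors from $\Z^d$. A run is a walk along which these vectors are added to $d$ counters, which must stay nonnegative. Theorem~\ref{th:short} rests on the following statement.

\begin{theorem}\label{th:vass}
Consider a VASS in which some edges are declared visible. There is a constant $C$ with the following property. Every run that starts and ends with zero counters and has $\ell$ visible steps has a subsequence that is a run between the same configurations, contains all visible steps, and has length at most $C(1+\ell)$.
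\end{theorem}

The closest statements in the literature are Jecker's conjecture that distances between configurations of a fixed VASS are linear in their size, see~\cite{DHR}, and Leroux's linear bound for mutually reachable configurations~\cite{Ler}. They concern only the endpoints of a run. For grammars we need to preserve an arbitrarily long sequence of intermediate steps.

Our exchanges resemble those in the structural lemma of Klein, Polak and Rohwedder~\cite{KPR} on minimizing tardy processing time, which builds on~\cite{EW}. Their constraints bound prefix sums, and so form a triangular system. By the pigeonhole principle they find an early and a late set of jobs with equal sums. Exchanging the two preserves the total and moves every prefix sum in the safe direction. They also show that with two-sided constraints, a fixed triangular pattern can encode large numbers by doubling.

Theorem~\ref{th:sep} plays two similar phenomena against each other: doubling creates exponentially many values, while the pigeonhole principle lets us exchange early parts of derivations. For Theorem~\ref{th:vass} we use that counters are prefix sums with one-sided constraints. If we start deleting steps at early times and stop at late times with the same sum of counter values, then the total is preserved and all tight constraints move in the safe direction. The main work is to make such exchanges exact when the counters live on different scales. We do this by induction, ignoring large counters as in Rackoff's argument~\cite{Rac}.

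\section{Erasing rules cannot be eliminated}
Let $k\ge1$ and $m=2^k-1$. For $z\in\{a,b\}^m$ let $u_1\cdots u_k\in\{0,1\}^k$ be the binary representation of the number of $a$'s in $z$, and put
\[ w(z)=u_1\,z\,u_2\,z\cdots u_k\,z. \]
We call $0$ and $1$ \emph{digits}. A language is \emph{tight} if, for every $k\ge1$, its words of length $k2^k$ with exactly $k$ digits are precisely the words $w(z)$.

\begin{lemma}\label{lem:upper}
Some matrix grammar generates a tight language, and so does some forbidding grammar.
\end{lemma}
\begin{proof}
Take the start symbol $S$ and the following matrices, where $c\in\{a,b\}$.
\begin{gather*}
(S\to GP),\quad (P\to P,\,A\to A'A'),\quad (P\to P,\,B\to B'B'),\quad (P\to Q),\\
(Q\to Q,\,A'\to A),\quad (Q\to Q,\,B'\to B),\\
(Q\to PA,\,G\to 1XG),\quad (Q\to PB,\,G\to 0XG),\quad (P\to R,\,G\to\lambda),\\
(R\to R_a,\,A\to\lambda),\quad (R\to R_b,\,B\to\lambda),\quad (R_c\to R_c,\,X\to cX'),\quad (R_c\to R),\\
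(R\to R,\,X'\to X),\quad (R\to R,\,X\to\lambda),\quad (R\to\lambda).
\end{gather*}
A derivation first writes $u_1X\cdots u_kX$. With each digit the number of symbols $A,A'$ at most doubles, and then grows by one if the digit is $1$. The same holds for $B,B'$ and the digit $0$. Let $p$ be the value of $u_1\cdots u_k$. When $R$ first appears, there are at most $p$ symbols $A$ and at most $m-p$ symbols $B$.

From then on the derivation proceeds in rounds. A round erases one $A$ or one $B$, and lets every $X$ write at most one $a$ or one $b$, respectively. Let $z$ be the sequence of letters of the rounds. The result is $u_1z_1\cdots u_kz_k$, where each $z_i$ is a subsequence of $z$ and $|z|\le m$. Length $k2^k$ forces $z_i=z$ and $|z|=m$, so $z$ has exactly $p$ letters $a$. Conversely, $w(z)$ is obtained by carrying out all doubling, renaming and writing in full.

In the forbidding grammar, exactly one control symbol is present after the first step $S\to GC_1$. A rule is restricted to a phase by forbidding all other control symbols. The table gives the rules of each phase and says when the control symbol may be rewritten.
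\begin{center}\small
\begin{tabular}{llll}
phase & rules & absent on exit & next phase\\ \hline
$1$ & $A\to A'A'$, $B\to B'B'$, $G\to 1XA'G'$, $G\to 0XB'G'$ & $A,B,G$ & $2$\\
$2$ & $A'\to A$, $B'\to B$, $G'\to G$ & $A',B',G'$ & $1,3$\\
$3$ & $G\to\lambda$, $X'\to X$, $Y\to\lambda$ & $G,X',Y$ & $a,b,4$\\
$a$ & $X\to aX'$, and $A\to Y$ if $Y$ is absent & $X$ & $3$\\
$b$ & $X\to bX'$, and $B\to Y$ if $Y$ is absent & $X$ & $3$\\
$4$ & $X\to\lambda$ & $A,B,X$ & erased
\end{tabular}
\end{center}
This generates the words $u_1z\cdots u_kz$ in which $z$ has at least $p$ letters $a$ and at least $m-p$ letters $b$. They form a tight language.
\end{proof}

Now suppose that a count-controlled grammar without erasing rules generates a tight language. Let $k$ be large, and fix a derivation of each $w(z)$. Let $\alpha_z$ be its first sentential form of length at least $k^5$. Then $|\alpha_z|\le2k^5$. The \emph{yields} of $z$ are the factors of $w(z)$ derived from the nonterminal occurrences in $\alpha_z$. They are nonempty, and the \emph{type} of a yield is its nonterminal.

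The \emph{signature} of $z$ consists of the control state at $\alpha_z$ and the number of occurrences in $\alpha_z$ of each symbol, terminal or not. There are $k^{O(1)}$ signatures. For each of them fix one form $\alpha_z$ with that signature, and call it the \emph{template}.

\begin{lemma}\label{lem:swap}
Let $z$ and $z'$ have the same signature. Substitute the yields of $z$ into $\alpha_{z'}$ along any bijection that respects types. The result is a word $w(z'')$ with the same digits as $w(z)$.
\end{lemma}
\begin{proof}
Derive $\alpha_{z'}$, and then copy the rest of the derivation of $w(z)$ along the bijection. States and counts agree throughout, so every step is permitted. The result has the same number of each letter as $w(z)$. By tightness it is some $w(z'')$, and $z''$ has as many $a$'s as $z$.
\end{proof}

Call $z$ \emph{split} if each of its yields contains at most one digit. Choose $z\in\{a,b\}^m$ uniformly at random.

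\begin{lemma}\label{lem:split}
The probability that $z$ is split is $o(1)$.
\end{lemma}
\begin{proof}
Substitute the yields of a split $z$ into its template from left to right. Within each type, use first the yields without a digit, then those with a $0$, and then those with a $1$. The digits of the result are determined by the template and by $2|N|$ numbers from $\{0,\dots,k\}$. By Lemma~\ref{lem:swap} they are the digits of $w(z)$. So the number of $a$'s in split words takes only $k^{O(1)}$ values. Each value has probability $O(2^{-k/2})$.
\end{proof}

\begin{lemma}\label{lem:unsplit}
The probability that $z$ is not split is $o(1)$.
\end{lemma}
\begin{proof}
Some factor of length $3k$ occurs twice in $z$ with probability at most $m^22^{-3k}=o(1)$. Assume that this does not happen and that $z$ is not split. Then some yield contains a full copy of $z$ between two digits. Therefore every substitution in Lemma~\ref{lem:swap} produces $w(z)$ itself.

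Exchange two yields $y,y'$ of the same type in $\alpha_z$. This gives $yvy'=y'vy$, where $v$ is the factor between them. So the shorter yield is a prefix of the longer one, and yields of the same type and length are equal. Call a yield \emph{long} if it has length at least $6k$. Long yields of one type share a prefix of length $6k$. This prefix contains a digit-free factor of length $3k$, which occurs at most $k$ times in $w(z)$. Hence there are at most $k|N|$ long yields.

Substitute the yields into the template from left to right, within each type in order of length. At most $k|N|+k$ positions of the template receive a long yield or produce a digit. The template has length at least $k^5$, so some $k^3$ consecutive positions do neither. They spell a factor of $z$ of length at least $k^3$.

This factor is determined by the template, the first of these positions, and, for each type and each length below $6k$, the number and the common value of the corresponding yields. These are $2^{O(k^2)}$ possibilities. So $z$ contains a word from a fixed list of $2^{O(k^2)}$ words of length $k^3$. This has probability at most $2^{O(k^2)}\cdot m\cdot2^{-k^3}=o(1)$.
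\end{proof}

Lemmas~\ref{lem:split} and~\ref{lem:unsplit} contradict each other. Together with Lemma~\ref{lem:upper}, this proves Theorem~\ref{th:sep}.

\section{Short derivations}
In this section we derive Theorem~\ref{th:short} and Corollary~\ref{cor:cs} from Theorem~\ref{th:vass}. We regard a matrix grammar as a finite control that applies one rule per step and remembers its position in the current matrix.

Fix a derivation of $w\ne\lambda$. A nonterminal occurrence is \emph{live} if it derives a nonempty factor of $w$, and \emph{dead} otherwise. At most $|w|$ occurrences are live at any time. A step is \emph{essential} if it creates a terminal or at least two live occurrences. There are at most $2|w|$ essential steps, and they cut the derivation into \emph{stages}. Within a stage, a live occurrence is only renamed, possibly creating dead occurrences. We tag it with the name it has at the end of the stage.

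We build a VASS on the control states. It has a counter for the dead occurrences of each nonterminal, and a counter $(A,B)$ for the live occurrences of $A$ with tag $B$. Its silent edges are all possible inessential steps, with their effect on these counters. Its visible edges are of three kinds. A \emph{load} is a loop that increments some $(A,B)$. An \emph{unload} is a loop that decrements some $(B,B)$. An essential step changes the state and adds the dead occurrences it creates. This VASS depends only on the grammar.

Our derivation gives a run from zero to zero. In each stage it loads all live occurrences, performs the inessential steps, and unloads all live occurrences. It has $O(|w|^2)$ visible steps, so Theorem~\ref{th:vass} gives a subsequence of length $O(|w|^2)$ that keeps them.

We turn this subsequence back into a derivation by applying each silent edge to any occurrence of the required kind. Silent edges preserve the number of live occurrences, and all unloads are still possible. So at the end of a stage every live occurrence carries the name in its tag. The sentential form then agrees with the original one up to dead occurrences, and we apply the original essential step. At the end no dead occurrences remain, so we have derived $w$. This proves Theorem~\ref{th:short}.

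Membership in NP follows by guessing the derivation. To work in nondeterministic linear space, we guess the derivation step by step, together with which occurrences are dead. We store the at most $|w|$ terminals and live occurrences explicitly, and the numbers of dead occurrences in binary. Hence $\MAT^\lambda\subseteq\CS$ by Kuroda's theorem~\cite{Kur}. The inclusion is proper because unary languages in $\MAT^\lambda$ are regular~\cite{HJ}. With Theorem~\ref{th:sep}, Corollary~\ref{cor:cs} follows.

\section{Deleting silent steps}\label{sec:delete}
The rest of the paper proves Theorem~\ref{th:vass} by induction on the number of counters. The induction step uses its hypothesis also for a continuous relaxation, so we treat two kinds of systems together.

We write $|\cdot|$ for the $\ell_1$-norm, $\|\cdot\|$ for the maximum norm, and $\hat a=a/|a|$. A \emph{direction} is a nonnegative vector $u$ with $|u|=1$. Let $V(a)$ be the smallest rational subspace that contains $a$. A rational linear map $A$ maps $V(a)$ onto $V(Aa)$. We often use that the mean of a bounded random vector with values in a convex subset of $\R^n$ lies in that subset, even if it is not closed.

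A \emph{system} with $d\ge0$ counters has a matrix $E\in\Z^{d\times n}$, whose entries are at most $\Delta\ge1$ in absolute value, and a rational subspace $W\subseteq\R^n$. It is of one of two kinds.
\begin{enumerate}
\item A \emph{discrete} system is a directed graph with $n$ edges, which we identify with the unit vectors. We put $W=\R^n$ and $\K=\Z$. A \emph{path} is a walk, and a \emph{reduction} of it is obtained by repeatedly deleting closed subwalks.
\item A \emph{continuous} system has $\K=\R$ and a \emph{rule}. The rule assigns to each direction $u\in W$ a number $\eta_u>0$ smaller than half of every positive entry of $u$. For nonzero nonnegative $a\in W$ we write $a\to a-v$ if, for some direction $u\in W$,
\begin{equation}\label{eq:rule}
v\in V(u),\qquad |\hat a-u|<\eta_u,\qquad |\hat v-u|<\eta_u,\qquad 0<|v|<\eta_u|a|.
\end{equation}
Then $0\le v\le a$. Vectors reached from $a$ by zero or more arrows are its \emph{descendants}. A path is a finite sequence of nonzero nonnegative vectors of $W$. A reduction is obtained by repeatedly splitting a step into two parallel steps or replacing a step by a descendant.
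\end{enumerate}

Let $\psi(\rho)$ be the sum of the steps of a path $\rho$, and let $|\rho|=|\psi(\rho)|$ be its length. From now on a \emph{run} is a path with a start vector $x\in\K^d$, and its counters after a prefix $\pi$ are $x+E\psi(\pi)$. A \emph{factor} is a contiguous part of a run. A run is \emph{valid} if its counters are always strictly positive. We can \emph{remove} $v$ from $\rho$ if some reduction with sum $\psi(\rho)-v$ is valid from the same start. Continuous systems are invariant under scaling.

Consider valid runs $\rho_k$ of lengths $L_k\to\infty$. A sequence $v_k$ \emph{represents} $g$ if $v_k\in V(g)$, $v_k/L_k\to g$, and for every integer $m\ge1$ the entries of $v_k$ eventually lie in $m\K$. Such a sequence exists: round $L_kg$ to $V(g)\cap m_k!\,\Z^n$, where $m_k\to\infty$ slowly. We call $g$ \emph{removable} from $(\rho_k)$ if, for every sequence $v_k$ that represents $g$, we can remove $v_k$ from $\rho_k$ for all large $k$.

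\begin{proposition}\label{prop:main}
Let $\rho_k$ be valid runs of a system with $L_k\to\infty$, $\psi(\rho_k)/L_k\to u$ and $Eu=0$. Then a positive multiple of $u$ is removable from a subsequence.
\end{proposition}

We prove this in Sections~\ref{sec:tri} and~\ref{sec:low}. First we collect some tools and deduce Theorem~\ref{th:vass}.

\begin{lemma}\label{lem:lift}
If $A$ is a rational linear map and $v_k$ represents $Ag$, then $v_k=Aw_k$ for a sequence $w_k$ that represents $g$.
\end{lemma}
\begin{proof}
Let $w_k'$ represent $g$, and let $S$ be a rational right inverse of $A\colon V(g)\to V(Ag)$. Put $w_k=w_k'+S(v_k-Aw_k')$.
\end{proof}

We use this lemma for the map $(g_1,\dots,g_r)\mapsto\sum_ig_i$. Note that every rational linear image of $w_k$ represents the corresponding image of $g$.

A valid run $\rho$ is \emph{$(u,m)$-reducible} if, for some $\eps\in[1/m,1]$, we can remove from it every $v\in V(u)\cap m!\,\K^n$ at distance at most $|\rho|/m$ from $\eps|\rho|u$.

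\begin{lemma}\label{lem:unif}
Let $u$ be a direction and let $\mathcal C_1,\mathcal C_2,\dots$ be sets of valid runs. Suppose that for every choice $\rho_m\in\mathcal C_m$ the lengths tend to infinity and a positive multiple of $u$ is removable from a subsequence. Then, for some $m$, all runs in $\mathcal C_m$ are $(u,m)$-reducible.
\end{lemma}
\begin{proof}
Otherwise choose $\rho_m\in\mathcal C_m$ that is not $(u,m)$-reducible, and let $\eps u$ be removable from a subsequence. Necessarily $\eps\le1$. For $m\ge1/\eps$ there is a vector $v_m$ that violates the definition for this $\eps$. These vectors represent $\eps u$, a contradiction.
\end{proof}

\begin{lemma}\label{lem:sum}
Let $Eu=0$. There is $M(u,m)$ with the following property. Suppose that $\rho_k$ contains disjoint $(u,m)$-reducible factors of total length at least $\theta L_k$, each of length between $M(u,m)$ and $o(L_k)$. Then every $g\in V(u)$ with $|\hat g-u|<1/(2m)$ and $0<|g|<\theta/m$ is removable.
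\end{lemma}
\begin{proof}
Let $v_k$ represent $g$, and let the factors have lengths $\ell_i$ and parameters $\eps_i$. Keep just enough factors that $T=\sum_i\eps_i\ell_i$ equals $|g|L_k+o(L_k)$. Split $v_k$ into the parts $\eps_i\ell_iv_k/T$. Round their intermediate partial sums to the lattice $V(u)\cap m!\,\Z^n$, whose covering radius in $V(u)$ we call $R$. For large $k$ the $i$-th part is now within $\ell_i/(2m)+2R$ of $\eps_i\ell_iu$. If $M(u,m)\ge4mR$, it can be removed from the $i$-th factor. These removals are independent, because $E$ vanishes on $V(u)$.
\end{proof}

\begin{lemma}\label{lem:linear}
Suppose that Proposition~\ref{prop:main} holds for a system, and let $A$ be an integer matrix with $\ker A\subseteq\ker E$. There is $C\ge1$ such that, for $D\ge1$, every valid run with $\|A\psi(\rho)\|\le D$ has a valid reduction of length at most $CD$ with the same value of $A\psi$. In a continuous system this holds for all $D>0$.
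\end{lemma}
\begin{proof}
Let $u\in W\cap\ker A$ be a direction. By Lemma~\ref{lem:unif} there is $m$ such that all valid runs of length at least $m$ whose direction is within $1/m$ of $u$ are $(u,m)$-reducible. Finitely many of these open balls cover all directions in $W\cap\ker A$. If $C$ is large and $|\rho|>CD$, then the direction of $\rho$ lies in one of them, and we can remove a vector of $V(u)\subseteq\ker A$ of norm at least $1$. We repeat this until $|\rho|\le CD$. The last claim follows by scaling.
\end{proof}

Theorem~\ref{th:vass} follows. Add $1$ to every counter, and let $A$ consist of $E$ and one unit row for each visible edge. The reduction is a subsequence with as many visible steps as the original run, so it contains all of them.

From now on we fix a system with $d$ counters and assume Proposition~\ref{prop:main} for all systems, of both kinds, with fewer counters. We need one consequence of this hypothesis.

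\begin{lemma}\label{lem:box}
For every continuous system with between $1$ and $d$ counters there is $C$ such that every valid run whose counters never exceed $M$ has a valid reduction of length at most $CM$ with the same final counters.
\end{lemma}
\begin{proof}
Let $C_0$ be a constant for Lemma~\ref{lem:linear} when any one counter is dropped and $A$ is the full counter matrix. For $h=M,M/2,M/4,\dots$, cover the shell $h/2\le\|x\|\le h$ by $O(1)$ closed cubes of side $h/(8\Delta C_0)$ that meet it. Suppose that a factor starts and ends in one such cube. Some counter is at least $3h/8$ at its start. Drop this counter and reduce the factor to length at most $h/(8\Delta)$. The dropped counter then stays positive too.

The run meets finitely many cubes. From the current point, choose a cube that contains it and is visited again later, and cut the run at the last visit to that cube. Repeat until the run ends. No cube is used twice, so the reduced factors have total length $\sum_hO(h)=O(M)$.
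\end{proof}

\section{Exchanges with triangular structure}\label{sec:tri}
In this section we first describe what can be removed near a single point of a run. Then we combine such removals by solving a triangular system of inequalities.

For $Z\subseteq[d]$ let $E_Z$ consist of the rows $E_j$ with $j\in Z$. The prefix ``$Z$-'' refers to the system that has only these counters. A sequence $(\rho_k)$ is \emph{straight} with direction $u$ if its prefixes $\pi$ satisfy $\psi(\pi)=|\pi|u+o(L_k)$ uniformly. Call $Z$ \emph{tame} if Proposition~\ref{prop:main} holds for straight sequences in the $Z$-system. By induction every $Z\ne[d]$ is tame.

Let $\mathcal S_m(u,Z)$ be the set of $Z$-valid runs $\rho$ with $|\rho|\ge m$ in which every prefix $\pi$ has its sum within $|\rho|/m$ of $|\pi|u$. If $Z$ is tame and $E_Zu=0$, then by Lemma~\ref{lem:unif} there is $m$ such that all these runs are $(u,m)$-reducible in the $Z$-system. Choose a rule with $\eta_u<1/(2m)$ for all such $Z$, and with $\Delta\eta_u<|E_ju|$ whenever $E_ju\ne0$. We call it the \emph{derived rule}. In this section, arrows and descendants refer to the derived rule.

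\begin{lemma}\label{lem:chain}
Let $Z$ be tame, let $a$ be a direction with $E_Za=0$, and let $b\ne a$ be a descendant of $a$. Then $E_Zb=0$, and $a-b$ is $Z$-removable from every $Z$-valid straight sequence with direction $a$.
\end{lemma}
\begin{proof}
First let $a\to b$, with $u$ as in~\eqref{eq:rule}. The choice of $\eta_u$ forces $E_Zu=0$, and hence $E_Zb=0$. Cut $\rho_k$ into equal factors, up to rounding, whose number tends to infinity slowly. They lie in $\mathcal S_m(u,Z)$, so Lemma~\ref{lem:sum} removes $a-b$.

The result can be kept straight. For fixed $N$, cut $\rho_k$ into $N$ equal parts and use Lemma~\ref{lem:lift} to remove an equal share from each. The result deviates from a line by $O(L_k/N)$. Now let $N\to\infty$ slowly. For a chain of arrows, split the representing sequence among the arrows by Lemma~\ref{lem:lift}, and treat them in turn.
\end{proof}

Let $\rho_k$ be valid runs with $L_k\to\infty$. We may lower all start counters to at most $\Delta L_k+1$, since this preserves validity and only makes removal harder. By the Arzel\`a--Ascoli theorem we can then pass to a subsequence with a \emph{limit curve}. This means that the sums and the counters after length $tL_k$, divided by $L_k$, converge uniformly for $t\in[0,1]$ to Lipschitz functions
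\[ \psi(t)\qquad\text{and}\qquad x(t)=x(0)+E\psi(t)\ge0. \]
Let $Z(t)=\{j:x_j(t)=0\}$. A time $t\in(0,1)$ is \emph{regular} if it is a Lebesgue point of $\psi'$ and $Z(t)$ is tame. Then $\psi'(t)$ is a direction, and $E_{Z(t)}\psi'(t)=0$ because these counters have a minimum at $t$.

A \emph{move} at a regular time $t$ is a positive multiple of $\psi'(t)-b$, where $b\ne\psi'(t)$ is a descendant of $\psi'(t)$. Moves at $t$ do not affect the counters in $Z(t)$. By~\eqref{eq:rule}, all vectors in a neighborhood of $\psi'(t)$ in $V(\psi'(t))$ are moves.

\begin{lemma}\label{lem:realize}
Let $g_1,\dots,g_r$ be moves at times $t_1,\dots,t_r$ such that
\[ \sum_{t_i<\tau}E_jg_i\le0\qquad\text{whenever }x_j(\tau)=0. \]
Then $\eps\sum_ig_i$ is removable for all small $\eps>0$.
\end{lemma}
\begin{proof}
Consider one move $g$ at $t$, and let $a=\psi'(t)$. By Lemmas~\ref{lem:chain} and~\ref{lem:unif} there is $m$ such that all runs in $\mathcal S_m(a,Z(t))$ are $(\hat g,m)$-reducible in the $Z(t)$-system. For small $\delta$, the mean of $|\psi'-a|$ over the window $[t+\delta,t+2\delta]$ is at most $1/(4m)$. If the window is cut into equal pieces, the mean is at most $1/(2m)$ on at least half of them. Let the number of pieces grow slowly with $k$. Then the corresponding factors of $\rho_k$ lie in $\mathcal S_m(a,Z(t))$. By Lemma~\ref{lem:sum}, all small multiples of $g$ are $Z(t)$-removable inside the window.

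Choose short disjoint windows for all moves, and then choose $\eps$ small. Lift a sequence that represents $\eps\sum_ig_i$ to one that represents $\eps(g_1,\dots,g_r)$, and perform the removals. No counter changes by more than $O(\eps L_k)$ outside the windows. We check that counter $j$ stays positive.

Consider the stretch after the windows of a time $t$ and before the next time $t'$ of a move, or $t'=1$ if there is none. There the counter is lowered by an amount that represents $\eps\sigma$, where $\sigma=\sum_{t_i\le t}E_jg_i$. If $\sigma=0$, this amount is exactly zero, and if $\sigma<0$, it is eventually negative. If $\sigma>0$, then by assumption $x_j$ has no zero in $[t,t']$, so the counter stays positive for small $\eps$.

Now consider the short stretch that contains the windows of $t$. If $x_j(t)>0$, the counter is too large to reach zero there. If $x_j(t)=0$, it has not been lowered on entry, and the removals respect it.
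\end{proof}

We want to solve these inequalities with $\sum_ig_i=\psi(1)$. Let $J\subseteq[d]$. A \emph{$J$-plan} for $[s,t]$ is a finite list of moves $g_i$ at times $t_i\in(s,t)$ such that
\begin{equation}\label{eq:plan}
x_j(s)+\sum_{t_i<\tau}E_jg_i\le0\qquad\text{for all }j\in J\text{ and }\tau\in[s,t]\text{ with }x_j(\tau)=0.
\end{equation}
Its \emph{total} is $\sum_ig_i$, and it is \emph{exact} if the total is $\psi(t)-\psi(s)$. Exact plans for adjacent intervals can be joined.

\begin{lemma}\label{lem:plan}
Suppose that almost all times are regular. Let $U$ be a rational subspace that contains $\psi(\tau)-\psi(s)$ for all $\tau\in[s,t]$. Then $[s,t]$ has an exact $J$-plan with moves in $U$.
\end{lemma}

The difficulty lies at times where zeros of the counters accumulate, as they do at the start of repeated doubling. We treat these by duality, with the help of the next lemma.

\begin{lemma}\label{lem:gap}
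Let $c$ be a linear functional on a rational subspace $U\subseteq W$. There is $\kappa>0$ such that every nonnegative $a\in U$ with $c(a)<0$ has a descendant $b\in U$ with $c(b)\le-\kappa|b|$.
\end{lemma}
\begin{proof}
Let $U_0$ be the largest rational subspace of $U$ on which $c$ vanishes. Cover the directions of $U_0$ by finitely many open balls with centers $u\in U_0$ and radii $\eta_u$. Start with $b=a$, and while $\hat b$ lies in such a ball, subtract $\frac12\eta_u|b|u$. This preserves $c(b)$ and shrinks $|b|$ geometrically, so it ends with $\hat b$ outside the balls.

If the lemma fails, take a counterexample for each $\kappa=1/k$, and let $b_k$ be the result of this process. Along a subsequence, $\hat b_k\to u\notin U_0$. So $c$ does not vanish on $V(u)$, while $c(u)=0$. Choose $v\in V(u)$ close to $\frac12\eta_uu$ with $c(v)>0$. For large $k$ the descendant $b=b_k-|b_k|v$ satisfies $c(b)\le-c(v)|b|$, a contradiction.
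\end{proof}

\begin{lemma}\label{lem:zero}
Suppose that almost all times are regular, that $x_j(s)=0$ for all $j\in J$, and that Lemma~\ref{lem:plan} holds for $J$ and all closed subintervals of $(s,t]$. Then it holds for $J$ and $[s,t']$, for some $t'\in(s,t]$. The same is true with time reversed.
\end{lemma}
\begin{proof}
For an exact plan, \eqref{eq:plan} is equivalent to $x_j(t)-\sum_{t_i>\tau}E_jg_i\le0$. So the reversed statement follows from the proof below, applied to $-\psi(-\tau)$ and $-E$ with the same rule.

Shift so that $s=0$ and $\psi(0)=0$. Choose $t'$ so small that the smallest rational subspace $U$ containing $\psi([0,\tau])$ is the same for all $\tau\in(0,t']$. We use only moves in $U$. Drop from $J$ the counters whose row vanishes on $U$, since their constraints hold trivially. Each remaining counter is positive at arbitrarily small times. We now write $x$ and $E$ for the coordinates in $J$ only, so $x=E\psi$. For $j\in J$ choose $s_j<t'$ with $x_j(s_j)>0$, and choose $r\in(0,t')$ below all $s_j$.

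Let $F$ be the convex cone of totals of plans for $[0,r]$, and let
\[ B=\Big\{\beta\psi(r)-\sum_j\beta_j\psi(s_j)\ :\ \beta_j\ge0,\ \beta>\sum_j\beta_j\Big\}. \]
Suppose that some plan for $[0,r]$ has its total in $B$, and put $\beta'=\beta-\sum_j\beta_j$. Add exact plans for the intervals $[r,s_j]$, multiplied by $\beta_j$, and an exact plan for $[r,t']$, multiplied by $\beta'$. The total becomes $\beta'\psi(t')$. Consider a zero $\tau>r$ of a counter $h$, and let $\sigma_j$ and $\sigma'$ be the sums in~\eqref{eq:plan} for the added plans before scaling. The sum for the combined list is
\[ \sum_j\beta_j\big(x_h(r)+\sigma_j-x_h(s_j)\big)+\beta'\big(x_h(r)+\sigma'\big). \]
The $j$-th bracket is at most $-x_h(s_j)$ if $\tau\le s_j$, and it is zero otherwise. The last bracket is nonpositive. Dividing by $\beta'$ therefore gives an exact plan for $[0,t']$.

It remains to exclude that $F$ and $B$ are disjoint. In that case some nonzero functional $c$ on $U$ is nonpositive on $F$ and nonnegative on $B$. Since $\psi(r)-\psi(\tau)\in F$ for all $\tau\in(0,r)$, and $\psi(r)\in B$, we obtain
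\begin{equation}\label{eq:c}
c(\psi(r))=0\qquad\text{and}\qquad c(\psi(s_j))\le0\quad\text{for all }j.
\end{equation}

\emph{Multipliers.}
Take a finite set of moves at times in $(0,r)$. By Farkas' lemma there are finitely many multipliers $\mu_{j,\tau}\ge0$, at zeros $\tau\le r$ of $x_j$, such that the functions $y_j(t)=\sum_{\tau>t}\mu_{j,\tau}$ satisfy
\begin{equation}\label{eq:dual}
c(g)\le y(t)\cdot Eg
\end{equation}
for every move $g$ at $t$ in the set. If the set contains an exact plan for $[t,r]$, then summing~\eqref{eq:dual} over this plan and using~\eqref{eq:plan} and~\eqref{eq:c} gives
\[ y(t)\cdot x(t)\le c(\psi(t)). \]
Let the finite set grow, and take a pointwise limit of $y$ in $[0,\infty]^J$ along a subnet. The last inequality then holds for all $t$. It shows that $y$ is finite on $(0,r]$, because $y_j$ is nonincreasing and $x_j$ is positive at arbitrarily small times. Moreover, $y(r)=0$, each $y_j$ is constant on every interval where $x_j>0$, and~\eqref{eq:dual} holds for all moves.

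It follows that $y\cdot x$ is locally Lipschitz on $(0,r]$, with derivative $y\cdot E\psi'$ almost everywhere. As $\psi'(t)$ is a move, the function $y\cdot x-c(\psi)$ is nondecreasing by~\eqref{eq:dual}. It vanishes at $r$, and its limit at $0$ is nonnegative. Hence
\begin{equation}\label{eq:tight}
y(t)\cdot x(t)=c(\psi(t))\qquad\text{for }0<t\le r.
\end{equation}
Put $c_t(g)=c(g)-y(t)\cdot Eg$. Differentiating~\eqref{eq:tight} gives $c_t(\psi'(t))=0$ for almost all regular $t$, which we call \emph{good}. At a good time, \eqref{eq:dual} implies
\begin{equation}\label{eq:good}
c_t=0\text{ on }V(\psi'(t)),\qquad c_t(b)\ge0\text{ for all descendants }b\in U\text{ of }\psi'(t).
\end{equation}

\emph{The multipliers are bounded.}
Let $I$ be the set of all $j$ with $y_j(t)\to\infty$ as $t\to0$, and suppose that $I\ne\emptyset$. By~\eqref{eq:good} there is a constant $C'$ with $y_I(t)\cdot E_Ib\le C'|b|$ for all the descendants $b$ above. There are arbitrarily small $t$ for which $M=\|x_I(t)\|$ is positive and is the maximum of $\|x_I\|$ on $[0,t]$. Fix such a $t$, a time $t_0\in(0,t)$, and $\eps>0$.

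Cut $[t_0,t]$ into short intervals. The increment of $\psi$ on each is a nonnegative combination of finitely many vectors $\psi'(\tau)$, with $\tau$ a good time in the interval. Order these summands by $\tau$, and start from $x_I(t_0)+\eps\mathbf1$. This is a run of the continuous system on $U$ with the derived rule and the matrix $E_I$. If the intervals are short enough, its counters stay in $(0,M+2\eps]$. Lemma~\ref{lem:box} reduces it to length at most $C(M+2\eps)$.

Let the reduced run have steps $b_i$ and counters $z_i>0$, and let $\tau_i$ be the time from which $b_i$ originates. The $\tau_i$ are nondecreasing, so with $\tau_0=t_0$ we have
\[ y_I(\tau_i)\cdot z_i\le y_I(\tau_i)\cdot z_{i-1}+C'|b_i|\le y_I(\tau_{i-1})\cdot z_{i-1}+C'|b_i|. \]
Summing and letting $\eps\to0$ gives $y_I(t)\cdot x_I(t)\le y_I(t_0)\cdot x_I(t_0)+CC'M$. By~\eqref{eq:tight}, the first term on the right tends to zero as $t_0\to0$. So $y_j(t)\le CC'$ for some $j\in I$. For small $t$ this contradicts the definition of $I$.

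\emph{The functional vanishes.}
We now know that $y(t)$ has a finite limit $y(0)$ as $t\to0$, so $c_t$ tends to $c_0=c-y(0)\cdot E$. Lemma~\ref{lem:gap} for $c_0$, together with~\eqref{eq:good}, shows that $c_0(\psi'(t))\ge0$ at all small good times. By~\eqref{eq:tight}, for small $t$,
\[ 0\le c_0(\psi(t))=(y(t)-y(0))\cdot x(t)\le0. \]
So $y_j(t)=y_j(0)$ whenever $x_j(t)>0$. If instead $x_j(t)=0$ at a good time, then $E_j$ vanishes on $V(\psi'(t))$. Hence $c_0=c_t=0$ on $V(\psi'(t))$ for all small good $t$. These spaces span $U$, so $c=y(0)\cdot E$ on $U$. Now~\eqref{eq:c} gives $y_j(0)x_j(s_j)\le0$ for every $j$. Thus $y(0)=0$ and $c=0$, a contradiction.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:plan}]
We use induction on $|J|$. For $J=\emptyset$, the integral of $\psi'$ is a finite nonnegative combination of its values at regular times, and these are moves.

Let $J\ne\emptyset$, and let $K$ be the set of times in $[s,t]$ at which all counters of $J$ vanish. A closed interval that avoids $K$ splits into finitely many intervals, on each of which some counter of $J$ has no zero. So the lemma holds for it by induction. By Lemma~\ref{lem:zero} it also holds for every closed interval whose interior avoids $K$.

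It remains to treat $[\min K,\max K]$. Consider the plans for this interval whose moves lie in $U$ and whose total lies in $\ker E_J$. Their totals form a convex cone. This cone contains $\psi'(\tau)$ for almost all $\tau\in K$. It also contains the average of $\psi'$ over each gap of $K$. Hence it contains the integral of $\psi'$ over the whole interval.
\end{proof}

Lemmas~\ref{lem:realize} and~\ref{lem:plan} together give the following.

\begin{corollary}\label{cor:regular}
If $Z(t)$ is tame for almost all $t$, then a positive multiple of $\psi(1)$ is removable. This applies in particular if $x(t)\ne0$ for all $t\in(0,1)$.
\end{corollary}

\section{Runs with small counters}\label{sec:low}
The case left open by Corollary~\ref{cor:regular} is that all counters are small compared with the length. It includes the base case $d=0$. Here we look for equal sums at the scale of the counters, and recurrence takes the place of the pigeonhole principle.

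\begin{lemma}\label{lem:low}
Proposition~\ref{prop:main} holds if all counters along $\rho_k$ are $o(L_k)$.
\end{lemma}

This lemma completes the induction. A straight sequence with $Eu=0$ has a constant limit $x(t)$. If this constant is nonzero we use Corollary~\ref{cor:regular}, and otherwise we use Lemma~\ref{lem:low}. So $[d]$ is tame as well, and then Corollary~\ref{cor:regular} applies to every limit curve.

\begin{proof}[Proof of Lemma~\ref{lem:low}]
Call a direction $a$ with $Ea=0$ \emph{frequent} if, for some $\theta>0$ and all large $k$, the run $\rho_k$ contains disjoint factors of length $o(L_k)$ and total length at least $\theta L_k$ of one of two kinds. Either all of them are $(a,m)$-reducible and have length at least $M(a,m)$, for a fixed $m$, or all of them are closed walks whose sum is one fixed multiple of $a$.

It suffices to show, along a subsequence, that $u$ is a nonnegative combination of frequent directions $a_1,\dots,a_r$. Indeed, take a common $\theta$ and cut $\rho_k$ into $\lceil4r/\theta\rceil$ equal parts. The factors for $a_i$ fill at least a $\theta/2$ fraction of at least $r$ parts, so each $a_i$ can be given a part of its own. All small multiples of $a_i$ are removable from that part, by Lemma~\ref{lem:sum} or by deleting closed walks. By Lemma~\ref{lem:lift}, a small multiple of $u$ is removable.

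Suppose first that the system is continuous and $d=0$. Split and scale so that all steps have length between $k$ and $o(L_k)$. Along a subsequence, the distribution of the step directions, weighted by length, converges to a distribution with mean $u$. By~\eqref{eq:rule}, for every direction $a$ there is $m$ such that all steps with direction near $a$ are $(a,m)$-reducible. So every direction in the support of the limit is frequent, and we are done. In all other continuous systems, we scale $\rho_k$ so that its counters are at least $k$.

\emph{Blocks.}
Cut $\rho_k$ into blocks, where a block that starts with counters $x$ has length $\ell=\max\{1,\lfloor\|x\|/(2\Delta)\rfloor\}$. Discard an incomplete last block. Label each block with its length $\ell\in\mathbb N\cup\{\infty\}$, the length prescribed for the next block divided by $\ell$, its start counters and its sum divided by $\ell$, and, in the discrete case, its start vertex. The length ratios are bounded away from $0$ and $\infty$. So the labels lie in a compact metric space, and so do the two-sided sequences of labels. Let $T$ be the shift.

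Extend the labels of $\rho_k$ arbitrarily to a two-sided sequence $\omega^k$. Let $\mu_k$ be the distribution of $T^i\omega^k$, where block $i$ is chosen with probability proportional to its length. Along a subsequence, $\mu_k$ converges weakly to some $\mu$. Any fixed number of first or last blocks has probability $o(1)$.

A point $\omega$ in the support of $\mu$ determines relative lengths $\ell_i$ with $\ell_0=1$, and counters $x_i$ and sums $P_i$ in the same unit. They satisfy $|P_i|=\ell_i$, $\|x_i\|=O(\ell_i)$ and $x_{i+1}=x_i+EP_i$. Passing to the limit also gives
\[ \int P_0\,d\mu=u\qquad\text{and}\qquad\int(f\circ T)\,\ell_1\,d\mu=\int f\,d\mu\quad\text{for continuous }f. \]
So $T$ is invertible and nonsingular, with Radon--Nikodym cocycle $\ell_i$.

We use three classical facts about such maps, see~\cite[Chapters~1--3]{Aar} and~\cite[Chapter~3]{Kre}. Put $S_N=\sum_{0\le i<N}\ell_i$. Each fact holds for almost every $\omega$.
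\begin{enumerate}
\item Either $\sum_{i\in\Z}\ell_i<\infty$, and we call $\omega$ \emph{transient}, or $S_N\to\infty$, and we call it \emph{recurrent} (Hopf).
\item For bounded measurable $f$, the $\ell_i$-weighted mean of $f(T^i\omega)$ equals the conditional expectation of $f$ given the invariant sets. For transient $\omega$ the mean is taken over $\Z$. For recurrent $\omega$ it is the limit of the means over $[0,N)$, and moreover $\ell_N=o(S_N)$ (Hurewicz, Chacon--Ornstein).
\item For recurrent $\omega$ there is a sequence of \emph{returns} $N\to\infty$ along which $T^N\omega\to\omega$ and $\ell_N\to1$ (Maharam~\cite{Mah}).
\end{enumerate}
Apply the second fact to a countable base of open sets. It shows that almost every recurrent $\omega$ visits each of its neighborhoods with positive weighted frequency. Apply it to $P_0$, and call the mean $a(\omega)$. Then $u=\int a(\omega)\,d\mu$. Also $Ea(\omega)=0$, because the vectors $EP_i$ telescope. So it suffices to show that $a=a(\omega)$ lies in the cone of the frequent directions, for every $\omega$ in the support that has the properties above. Put $\Psi_N=\sum_{0\le i<N}P_i$.

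\emph{Finite blocks.}
Suppose that the length labels of $\omega$ are finite. Then the system is discrete and $\omega$ is recurrent. The labels of a given length form a finite set, so every finite stretch of $\omega$ occurs in $\rho_k$ with positive density. Let $R$ be the set of all $i\ge0$ at which vertex and counters are the same as at $0$. It contains all large returns. For $i<i'$ in $R$, the vector $\Psi_{i'}-\Psi_i$ has a frequent direction.

Choose $H$ such that the $\Psi_i$ with $i\in R\cap[1,H]$ span all $\Psi_N$ with $N\in R$. For large $N\in R$, the stretch $[0,H]$ has $\Omega(S_N)$ disjoint repetitions in $[0,N]$. So $\Psi_N$ is a nonnegative combination of vectors with frequent directions in which each of the spanning vectors has a coefficient $\Omega(S_N)$. The vector $S_Na-\Psi_N$ lies in their span and is $o(S_N)$. Adding it keeps all coefficients nonnegative.

\emph{Infinite blocks.}
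Otherwise all length labels are infinite and $\|x_i\|=2\Delta\ell_i$. In particular, the counter vector does not vanish inside any block. We show that $a$ itself is frequent.

Below we choose finite intervals $I_m\ni0$. Let $O_m$ be open neighborhoods of $\omega$ that shrink sufficiently fast. Let $\mathcal C_m$ be the set of factors that consist of the blocks $i+I_m$ of some $\rho_k$ with $T^i\omega^k\in O_m$. It is enough to verify the hypothesis of Lemma~\ref{lem:unif} for $a$. Indeed, some $\mathcal C_m$ then consists of $(a,m)$-reducible runs. Shrink $O_m$ so that their lengths are at least $M(a,m)$. We still have $\liminf_k\mu_k(O_m)>0$, and keeping the heaviest residue class of $i$ modulo $|I_m|$ makes the factors disjoint.

If $\omega$ is transient, take $I_m=[-m,m]$. A limit curve of runs chosen from the sets $\mathcal C_m$ has $\psi(1)=a$. Its block boundaries accumulate only at $0$ and $1$, so $x(t)\ne0$ on $(0,1)$. Corollary~\ref{cor:regular} applies.

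Let $\omega$ be recurrent. For finitely supported weights $w_0,w_1,\ldots\ge0$, with $w_{-1}=0$, define the \emph{reserve}
\[ p_i=w_ix_i-\sum_{h<i}w_hEP_h=\sum_{h\le i}(w_h-w_{h-1})x_h. \]
We will find weights with $p_i\ge0$ for all $i$ and $\sum_iw_iP_i=S_Na$ for some $N$. Given these, let $I_m$ be a fixed interval that starts at $0$ and contains their support. On a limit curve, take an exact $[d]$-plan for each block $i$ by Lemma~\ref{lem:plan}, and multiply it by $w_i$. At a zero of counter $j$ in block $i$, the earlier moves have total effect at most $-p_{i,j}\le0$, up to the common scaling factor. So Lemma~\ref{lem:realize} removes a positive multiple of $a$.

\emph{Choosing the weights.}
Let $U$ be the span of all $P_i$ with $i\ge0$. Then $F=x_0+EU$ is the affine hull of all $x_i$ with $i\ge0$. Choose $H$ such that $P_0,\dots,P_{H-1}$ span $U$, and let $\xi$ be the average of $x_0,\dots,x_H$. It lies in the interior of their convex hull relative to $F$. If $\xi_j=0$, then coordinate $j$ vanishes on all of $F$.

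Call $i\ge0$ a \emph{copy} if $T^i\omega$ lies in a fixed small open neighborhood of $\omega$. If the neighborhood is small enough, then every copy $i$ has the following properties.
\begin{enumerate}
\item[(a)] For each $e\in U$, the vector $\ell_ie$ is a linear combination of $P_i,\dots,P_{i+H-1}$ with coefficients $O(|e|)$.
\item[(b)] If $0\in F$, then $\ell_i\xi$ is a convex combination of $x_i,\dots,x_{i+H}$.
\item[(c)] If $0\notin F$, then $\ell_i\le2$.
\end{enumerate}
The first two hold by continuity. For the third, apply a linear functional that equals $1$ on $F$ to $x_i/\ell_i$, which is close to $x_0$.

Let $N$ be a large return. We first choose weights whose reserve is nonnegative and finally zero, and which satisfy $\sum_iw_iP_i=\Psi_N+o(S_N)$. From a fixed index up to $N-1$ they will have $w_i=1$ and $p_i=M\xi$, where $\ell_i=O(M)$ for all copies $i<N$.

If $\ell_i$ is bounded over the copies, take $M=1$. Raise the weight from $0$ to $1$ in equal increments at $0,\dots,H$. The points $x_N,\dots,x_{N+H}$ lie in $F$ and are close to $x_0,\dots,x_H$, so $\xi$ is also a convex combination of them. Lower the weight to $0$ according to this combination.

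Otherwise $0\in F$ by (c). If we change the weight by $\beta$ according to the combination in (b), the reserve changes monotonically by $\beta\ell_i\xi$. Fix copies $f>H$ and $f'>f+H$ with $\ell_f>3$ and $\ell_{f'}<2$. For large returns $N$, both $N$ and $N+f$ are copies, with $\ell_N\to1$ and $\ell_{N+f}\to\ell_f$. Put $M=2\max_{0\le i<N}\ell_i=o(S_N)$, and
\[ \beta=\frac{M-\ell_{f'}}{\ell_f-\ell_{f'}},\qquad\beta'=\frac{M-\ell_N}{\ell_{N+f}-\ell_N}. \]
Both numbers lie in $[1,M]$. Raise the weight to $\beta$ at $f$, lower it to $1$ at $f'$, raise it to $\beta'$ at $N$, and lower it to $0$ at $N+f$. The reserve is $M\xi$ in the middle and zero at the end, and $\sum_iw_iP_i=\Psi_N+O(M)$.

In both cases the error $e=S_Na-\sum_iw_iP_i$ lies in $U\cap\ker E$ and is $o(S_N)$. Copies have positive weighted frequency. So the middle stretch contains disjoint windows $[i,i+H]$ at copies whose values $\ell_i$ add up to $\Lambda=\Omega(S_N)$. In each of them, use (a) to change the weights so that the sum grows by $\ell_ie/\Lambda$.

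The weights change by $o(1)$. Since $Ee=0$, the reserve changes only inside the window. It changes by $o(\ell_i)=o(M)$, and only in coordinates where $\xi$ is positive. For large $N$ the weights and the reserve therefore stay nonnegative, and now $\sum_iw_iP_i=S_Na$.
\end{proof}

\end{document}
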